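\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\cO}{{\cal O}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pic}{{\rm Pic}}

\title{A Converse to the Vanishing Theorems for Theta Functions
on Abel-Jacobi Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schur function expansion of the tau function forces certain translates and
derivatives of the theta function of a curve to vanish on the strata of the
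theta divisor. We prove that for a general pointed curve there is no other
vanishing: the translates of the theta function by the points of a stratum
generate the ideal sheaf of an explicit union of Abel-Jacobi images.
This determines all linear relations with constant coefficients among the
derivatives of the theta function on every stratum. It also gives
scheme-theoretic equations for the difference varieties $W_k-W_l$ in the whole
Brill-Noether range $(k+1)(l+1)\leq g$, extending a theorem of Welters.
\end{abstract}

\section{Introduction}
Let $\theta$ be the theta function of a compact Riemann surface $X$ of genus
$g\geq2$. By Riemann's theorems, if $\theta$ has multiplicity greater than $r$
at $e$, then $\theta(e+a)=0$ whenever $a$ is the Abel-Jacobi image of a divisor
$p_1+\cdots+p_r-q_1-\cdots-q_r$. The theory of the KP-hierarchy gives much finer
vanishing theorems of this kind. Nakayashiki and Yori \cite{NY} derived them
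from properties of Schur functions for the sigma function of an $(n,s)$ curve,
and Nakayashiki \cite{N} extended them to every zero of the theta function of
every curve. These are sufficient conditions for a translate or a derivative of
$\theta$ to vanish. The purpose of this paper is to prove that, on a general
curve, the conditions which come from Schur functions are also necessary.

Fix a point $\infty\in X$. Each $e\in\C^g$ determines a gap sequence at $\infty$
and hence a partition $\lambda$, which we call the type of $e$. The tau function
attached to $e$ is expanded as \cite{N}
\begin{equation}
\tau(t)=s_\lambda(t)+\sum_{\lambda<\mu}\xi_\mu s_\mu(t),
\label{eq-1-1}
\end{equation}
where partitions are ordered by inclusion of Young diagrams.
Set $[x]=(x,x^2/2,\dots)$. If the box $(k+1,l+1)$ belongs to $\lambda$, every
Schur function in (\ref{eq-1-1}) vanishes at
$t=[x_1]+\cdots+[x_k]-[y_1]-\cdots-[y_l]$. Accordingly $\theta(e+a)$ vanishes
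for $a$ in the Abel-Jacobi image
\begin{equation}
A_{k,l}=\{\,p_1+\cdots+p_k-q_1-\cdots-q_l-(k-l)\infty\mid p_i,q_j\in X\,\},
\label{eq-1-2}
\end{equation}
and so on the subvariety
\begin{equation}
D_\lambda=\bigcup_{(k+1,l+1)\in\lambda}A_{k,l}
\label{eq-1-3}
\end{equation}
of the Jacobian $J$.

On a general pointed curve, points of type $\lambda$ exist exactly when
$|\lambda|\leq g$. Our main result (Theorem \ref{th-main}) is that for all these
$\lambda$
\begin{equation}
D_\lambda=\{\,a\in J\mid \theta(e+a)=0\ \hbox{ for all $e$ of type }\lambda\,\}
\label{eq-1-4}
\end{equation}
as schemes, the left hand side being reduced. In other words the functions
$\theta(e+u)$ generate the ideal of $D_\lambda$ at every point, singular points
included. This is so even for $|\lambda|=g$, when there are only finitely many
points of type $\lambda$ in $J$.

The scheme structure in (\ref{eq-1-4}) is what controls derivatives. We find all
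relations $\sum_iP_i(\partial)\theta(e+a_i)=0$ with constant coefficients which
hold at every point $e$ of type $\lambda$ (Theorem \ref{th-der}). For the
derivatives at $e$ itself the answer is the following (Theorem \ref{th-origin}).
Let $\partial_1,\partial_2,\dots$ be the KP-flows on $J$ and
$\tilde\partial=(\partial_1,\partial_2/2,\dots)$. Then $P(\partial)\theta(e)=0$
for all $e$ of type $\lambda$ if and only if
\begin{equation}
P(\partial)\in\sum_{\mu\not\geq\lambda}\C\,s_\mu(\tilde\partial).
\label{eq-1-5}
\end{equation}
Thus the shape of the expansion (\ref{eq-1-1}) accounts for every such relation.

For a rectangular $\lambda$ the base point plays no role. Then (\ref{eq-1-4})
says that the difference variety $W_k-W_l$ is the scheme-theoretic intersection
of the translates of the theta divisor by the Brill-Noether locus
$W^l_{g-1+l-k}$, whenever this locus is not empty (Corollary \ref{cor-bn}).
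In the terminology of \cite{PP} we compute the theta-dual of every Brill-Noether
locus of a general curve. The case $l=0$ is the classical duality between $W_k$
and $W_{g-1-k}$ which underlies Martens' proof of Torelli's theorem \cite{Mar};
for its scheme-theoretic form see \cite{PP}. The case $k=l=1$ is, as an equality
of sets, due to Welters \cite{We}, who used it to find the base locus of the
second order theta functions of multiplicity four at the origin. The scheme
structure of that base locus was determined by Izadi \cite{I}. Related results
on the tangent cones at double points are in \cite{AM,Gr}, and second order
theta functions vanishing on higher difference varieties are considered in
\cite{PaPr}. As far as we know, (\ref{eq-1-4}) is new, even as an equality of
sets, for rectangles with $k,l\geq1$ and $k+l\geq3$ in general genus.

Some hypothesis on the curve is necessary (Example 3). Ours is the pointed
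Brill-Noether condition of Definition \ref{def-general}. It excludes Weierstrass
points as base points, so the theorem does not apply to an $(n,s)$ curve with its
distinguished point.

The proof uses two known techniques. One is the computation of the syzygies of a
degeneracy locus from a Koszul complex and Bott's theorem, which goes back to
Kempf and Lascoux \cite{KL,L,Wey}. The other is the Fourier transform of Picard
bundles \cite{K,Muk}, which was applied to theta-duals in \cite{PP}. What we add
is the following. The syzygies of a stratum fall into strands, according to the
power $\cO(-s\Theta)$ which they contain. The transform of the strand $s=1$ is
supported on Abel-Jacobi images. For $s\geq2$ the degrees in which the transform
lives are bounded by the size of a union of hooks inside $\lambda$, and the
Brill-Noether inequality $|\lambda|\leq g$ is just enough to make these strands
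harmless. Embedded components are then excluded by comparing $\lambda$ with its
conjugate.

The plan of the paper is as follows. In section 2 we introduce the strata and
their resolutions by flags. In section 3 their syzygies are described by Schur
functors, and in section 4 the Fourier transforms of the syzygies are estimated.
The main theorem and its consequences for derivatives are proved in section 5.
Section 6 contains the applications to difference varieties.

\section{Strata}
We set $J=\Pic^0(X)$ and $P=\Pic^{g-1}(X)$, write the group law additively, and
denote by $\Theta\subset P$ the divisor of effective classes and by $K$ the
canonical class. A partition $\lambda$ is identified with its diagram
$\{(i,j)\mid 1\leq j\leq\lambda_i\}$. Its conjugate is $\lambda'$.

For $L\in P$ we define the partition $\lambda(L)$ by
\begin{equation}
(i,j)\in\lambda(L)\iff h^0\bigl(L+(j-i)\infty\bigr)\geq j
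\iff h^0\bigl(K-L+(i-j)\infty\bigr)\geq i.
\label{eq-2-1}
\end{equation}
The two conditions agree by the Riemann-Roch theorem. They show that
$\lambda(L)$ is a Young diagram contained in the $g\times g$ square and that
$\lambda(K-L)=\lambda(L)'$. This is the partition used in \cite{N}, and for
$L=(g-1)\infty$ it is that of \cite{NY}. We set
$$
W_\lambda=\{L\in P\mid\lambda(L)\geq\lambda\},\qquad
W_\lambda^\circ=\{L\in P\mid\lambda(L)=\lambda\}.
$$
The varieties $A_{k,l}$ and $D_\lambda$ are defined by (\ref{eq-1-2}) and
(\ref{eq-1-3}), with the reduced structure. The next lemma is the classical
vanishing theorem.

\begin{lemma}\label{lem-van}
$L+A_{k,l}\subset\Theta$ if and only if $(k+1,l+1)\in\lambda(L)$. In particular
$W_\lambda=\{L\mid L+D_\lambda\subset\Theta\}$.
\end{lemma}
\pf
Let $M=L+(l-k)\infty$. If $h^0(M)\geq l+1$, then $M-\sum q_j$ is effective for
all $q_1,\dots,q_l$, and so is $M+\sum p_i-\sum q_j$. If $h^0(M)\leq l$, then
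$M-\sum q_j$ has $h^0=0$ and $h^1=k$ for general $q_j$. After adding $k$ general
points we get $h^1=0$, and hence $h^0=0$.
\qed

The space $H^0(L+g\infty)$ has dimension $g$. By (\ref{eq-2-1}) the orders of
vanishing of its elements at $\infty$ are $g-j+\lambda(L)'_j$, $1\leq j\leq g$.
Taking the first $2g$ Taylor coefficients at $\infty$ we get, locally on $P$, a
morphism to the Grassmannian ${\rm Gr}(g,2g)$. For $\lambda$ in the $g\times g$
square, $W_\lambda$ is the inverse image of a Schubert variety $\Sigma_\lambda$
of codimension $|\lambda|$, and $W^\circ_\lambda$ is that of its open cell. We
give $W_\lambda$ this scheme structure. It is the usual scheme of linear series
$g^{g-1}_{2g-1}$ with prescribed ramification at $\infty$.

\begin{defn}\label{def-general}
We call $(X,\infty)$ general if $W_\lambda$ is empty for $|\lambda|>g$, and is
non-empty, reduced and of pure dimension $g-|\lambda|$ for $|\lambda|\leq g$.
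\end{defn}

These conditions hold on a non-empty Zariski open subset of the moduli space of
pointed curves of genus $g$. This is the pointed Brill-Noether theorem of
Eisenbud and Harris \cite{EH} together with the reducedness theorem of
\cite{O,COP}; see also \cite{Pf}.
{\it From now on $(X,\infty)$ is assumed to be general.}
Then $W^\circ_\lambda$ is dense in $W_\lambda$.

\begin{lemma}\label{lem-incl}
Suppose that $(k+1)(l+1)\leq g$. If $A_{b,c}\subset A_{k,l}$, then $b\leq k$ and
$c\leq l$.
\end{lemma}
\pf
Take $L$ such that $\lambda(L)$ is the rectangle with corner $(k+1,l+1)$ and apply
Lemma \ref{lem-van}.
\qed

Let $\cL$ be the Poincar\'e bundle on $X\times P$ which is trivial on
$\{\infty\}\times P$, let $\pi:X\times P\to P$ be the projection, and let $\cL_p$
be the restriction of $\cL$ to $\{p\}\times P$. We set
$$
n=3g,\qquad F=\pi_*\cL(n\infty).
$$
This is a vector bundle of rank $n$. The determinant of cohomology of any family
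of line bundles of degree $g-1$ is the pull-back of $\cO(-\Theta)$. Applying this
to $\cL$ and to $\cL(p-\infty)$ we have
\begin{equation}
\det F\simeq\cO(-\Theta),\qquad
t_{p-\infty}^*\cO(\Theta)\otimes\cO(-\Theta)\simeq\cL_p^{-1},
\label{eq-2-2}
\end{equation}
where $t_a$ is the translation by $a\in J$.

Let $\rho:Y\to P$ be the bundle of flags $S_1\subset\cdots\subset S_g\subset F$
with ${\rm rank}\,S_j=j$. It is smooth of dimension $g+\sum_{j=1}^g(n-j)$. We set
$x_j=S_j/S_{j-1}$ and, for $\alpha\in\Z^g$,
$$
x^\alpha=x_1^{\alpha_1}\otimes\cdots\otimes x_g^{\alpha_g},\qquad
|\alpha|=\alpha_1+\cdots+\alpha_g.
$$

Let $|\lambda|\leq g$. For $1\leq j\leq g$ put
$$
r_j=n-j+\lambda'_j,\qquad
G_j=\pi_*\bigl(\cL(n\infty)/\cL((j-\lambda'_j)\infty)\bigr).
$$
The bundle $G_j$ is a successive extension of $r_j$ trivial line bundles, and
$G_{j+1}$ is a quotient of $G_j$. Let $Z_\lambda\subset Y$ be the subscheme on
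which all the natural maps $S_j\to G_j$ vanish. Its points are the flags with
$S_j\subset H^0(L+(j-\lambda'_j)\infty)$.

Let $\cE_\lambda$ be the bundle on $Y$ of the collections of maps
$\phi_j:S_j\to G_j$ such that $\phi_{j+1}|_{S_j}$ is induced by $\phi_j$.
Choosing the $\phi_j$ one after another, we see that $\cE_\lambda$ is a
successive extension of the bundles $x_j^{-1}\otimes G_j$. Therefore
\begin{equation}
\hbox{$\textstyle\bigwedge^d\cE_\lambda^\vee$ is a successive extension of the
$x^\alpha$ with $0\leq\alpha_j\leq r_j$, $|\alpha|=d$,}
\label{eq-2-3}
\end{equation}
where $x^\alpha$ occurs $\prod_j\binom{r_j}{\alpha_j}$ times. The scheme
$Z_\lambda$ is the zero scheme of a section of $\cE_\lambda$.

\begin{prop}\label{prop-flag}
Let $|\lambda|\leq g$.

\noindent
(i) $Z_\lambda$ is reduced of pure dimension $g-|\lambda|$, and $\rho$ maps a
dense open subset of $Z_\lambda$ isomorphically onto $W^\circ_\lambda$. The Koszul
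complex $\bigwedge^\bullet\cE_\lambda^\vee$ is a resolution of $\cO_{Z_\lambda}$.

\noindent
(ii) If $\mu$ is a partition obtained from $\lambda$ by removing a box in the
$m$-th column, then the ideal sheaves in $Y$ satisfy
$$
I_{Z_\lambda}/I_{Z_\mu}\simeq x_m\otimes\cO_{Z_\mu}.
$$
\end{prop}
\pf
(i) On $Z_\lambda$ we have $S_g=\pi_*\cL(g\infty)$. Hence, locally on $P$,
$Z_\lambda\to W_\lambda$ is the base change of the Kempf-Laksov resolution
$\tilde\Sigma_\lambda\to\Sigma_\lambda$ \cite{KL}. This resolution is birational,
has irreducible source and is equivariant for the Borel subgroup. So it is an
isomorphism over the open cell, and its fibres over the cell of a partition
$\nu>\lambda$ have dimension less than $|\nu|-|\lambda|$. It follows that the part
of $Z_\lambda$ over $W^\circ_\lambda$ is isomorphic to $W^\circ_\lambda$ and that
the rest has dimension less than $g-|\lambda|$. On the other hand each component
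of $Z_\lambda$ has dimension at least $\dim Y-\sum r_j=g-|\lambda|$. Thus the first
part is dense and the section of $\cE_\lambda$ is regular. Being Cohen-Macaulay and
generically reduced, $Z_\lambda$ is reduced.

(ii) The $m$-th bundle $G$ of $\mu$ is the quotient of $G_m$ by a trivial line
subbundle. On $Z_\mu$ the map $S_m\to G_m$ takes values in this subbundle and
vanishes on $S_{m-1}$. Hence $Z_\lambda$ is the zero scheme in $Z_\mu$ of a map
$x_m\to\cO$. By (i) this map is injective.
\qed

\section{Schur functor}
In this section we compute the direct images of the line bundles in
(\ref{eq-2-3}). Let $|\lambda|\leq g$. We say that $\alpha$ is
$\lambda$-admissible if $\alpha\neq0$ and $0\leq\alpha_j\leq r_j$ for all $j$.
For $(b+1,c+1)\in\lambda$ let $\alpha(b,c)$ be the vector whose $(c+1)$-th
component is $n+b-c$ and whose other components are zero. It is
$\lambda$-admissible. We also set
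$$
M(s,b,c)=\cO(-s\Theta)\otimes F^{\otimes b}\otimes(F^\vee)^{\otimes c}.
$$

\begin{prop}\label{prop-bott}
Let $\alpha$ be $\lambda$-admissible with $R\rho_*x^\alpha\neq0$. Then there are
integers $s\geq1$, $b,c\geq0$, $h$ and a direct summand $M$ of $M(s,b,c)$ such
that
$$
R\rho_*x^\alpha\simeq M[\,h-|\alpha|\,]
$$
and the following properties hold.

\noindent
(i) If $|\alpha|>n+g$, then $s\geq2$ and $h+c\leq|\lambda|$.

\noindent
(ii) If $|\alpha|\leq n+g$, then $s=1$ and $h\geq b+1$. Equality holds only if
$(b+1,c+1)\in\lambda$ and $\alpha=\alpha(b,c)$.
\end{prop}
\pf
Put $y_j=\alpha_j+j-1$ and consider the sequence of length $n$
\begin{equation}
(n-1,\,n-2,\,\dots,\,g,\ y_g,\,\dots,\,y_1).
\label{eq-3-1}
\end{equation}
Bott's theorem \cite[\S4.1]{Wey} states that $R\rho_*x^\alpha=0$ if two of its
entries coincide. Otherwise $R\rho_*x^\alpha={\mathbb S}_\kappa(F)[-e]$, where
${\mathbb S}_\kappa$ is the Schur functor of highest weight $\kappa$,
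$\kappa+(n-1,\dots,1,0)$ is the decreasing rearrangement of (\ref{eq-3-1}), and $e$
is the number of pairs of entries which stand in increasing order. We set
$M={\mathbb S}_\kappa(F)$ and $h=|\alpha|-e$.

Since the entries are distinct, each index $j$ is either {\it small},
$y_j\leq g-1$, or {\it large},
$$
y_j=n+\beta_j,\qquad 0\leq\beta_j\leq\lambda'_j-1.
$$
Let $s$ be the number of large indices. If $s=0$, the $y_j$ are a permutation of
$0,\dots,g-1$, which gives $\alpha=0$. So $s\geq1$.

In the rearranged sequence the entries $n-1,\dots,g$ are moved $s$ places to the
right, so $\kappa_{s+1}=\cdots=\kappa_{s+n-g}=s$. Put
$$
b=\sum_{i\leq s}(\kappa_i-s)=\sum_{j\ {\rm large}}\beta_j-\binom s2,\qquad
c=\sum_{i>s}(s-\kappa_i).
$$
The terms $\kappa_i-s$ in the first sum and $s-\kappa_i$ in the last are
non-negative. Hence ${\mathbb S}_\kappa(F)$ is a direct summand of
$(\det F)^s\otimes F^{\otimes b}\otimes(F^\vee)^{\otimes c}$, which is $M(s,b,c)$
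by (\ref{eq-2-2}). Moreover
\begin{equation}
|\alpha|=|\kappa|=sn+b-c.
\label{eq-3-2}
\end{equation}
If $s=1$, this gives $|\alpha|<n+g$. If $s\geq2$, then $|\alpha|>n+g$, because
$\alpha_j>n-g=2g$ for each large $j$.

Let $N$ be the number of pairs $j<j'$ of large indices with $y_j>y_{j'}$, and $N'$
the number of such pairs of small indices. A large entry $y_j$ is preceded in
(\ref{eq-3-1}) by $n-j$ entries, and all of them which are not large are smaller
than $y_j$. Therefore
\begin{equation}
e=\sum_{j\ {\rm large}}(n-j)-\binom s2+N+N'.
\label{eq-3-3}
\end{equation}

(i) By (\ref{eq-3-2}) and (\ref{eq-3-3})
$$
h+c=\sum_{j\ {\rm large}}(j+\beta_j)-N-N'.
$$
For large $j$ let $H_j$ consist of the box $(\beta_j+1,j)$, the boxes above it and
the boxes to the left of it. This is a subset of $\lambda$ with $j+\beta_j$
elements. The boxes $(\beta_j+1,j)$ lie in distinct rows and distinct columns, so
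no box belongs to three of the $H_j$. For $j<j'$ the sets $H_j$ and $H_{j'}$ have
one box in common if $\beta_j>\beta_{j'}$ and none otherwise. Thus
$$
h+c=\sharp\Bigl(\,\bigcup H_j\Bigr)-N'\leq|\lambda|.
$$

(ii) Let $m$ be the large index. Then $b=\beta_m$, $\alpha_m=n+b-m+1$, and
(\ref{eq-3-3}) gives
$$
h=b+1+\sum_{j\ {\rm small}}\alpha_j-N'.
$$
Fix a small $j$. If $j'>j$ and $y_{j'}<y_j$, then
$j\leq y_{j'}\leq\alpha_j+j-2$. So $j$ is the first member of at most
$\max(\alpha_j-1,0)$ of the pairs counted by $N'$. It follows that $h-b-1$ is at
least the number of small $j$ with $\alpha_j\neq0$. If $h=b+1$, then $\alpha_m$ is
the only non-zero component, and $c=m-1$ by (\ref{eq-3-2}).
\qed

\section{Fourier transform}
Let ${\cal T}$ be the pull-back of $\cO(\Theta)$ by the addition map
$P\times J\to P$, and $\vartheta$ its canonical section. We use the same letters
for their pull-backs to $Y\times J$. For a bounded complex $M$ of coherent sheaves
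on $P$ or on $Y$ we define complexes on $J$ by
$$
\Phi(M)=R{\rm pr}_{2*}({\rm pr}_1^*M\otimes{\cal T}),\qquad
\Psi(M)=R{\cal H}om(\Phi(M),\cO_J).
$$
The functor $\Psi$ is contravariant, $\Psi(M[1])=\Psi(M)[-1]$, and
$\Psi(M)=\Psi(R\rho_*M)$ for $M$ on $Y$. We say that a complex lies in degrees
$\leq i$, or $\geq i$, if its cohomology sheaves $\cH^j$ vanish outside this range.

\begin{lemma}\label{lem-fourier}
(i) If $s\geq2$, then $\Psi(M(s,b,c))$ lies in degrees $\leq c-g$.

\noindent
(ii) $\Psi(M(1,b,c))$ lies in degrees $\geq-b$, and its cohomology sheaf of degree
$-b$ is a torsion-free $\cO_{A_{b,c}}$-module.
\end{lemma}
\pf
We have $F=R\pi_*\cL(n\infty)$ and, by Serre duality,
$F^\vee=R\pi_*(K\otimes\cL^{-1}(-n\infty))[1]$. By the K\"unneth formula
\begin{equation}
\Phi(M(s,b,c))=R{\rm pr}_{J*}{\cal M}\,[c]
\label{eq-4-1}
\end{equation}
for a line bundle ${\cal M}$ on $X^{b+c}\times P\times J$ whose restriction to
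$\{(p,q)\}\times P\times\{a\}$ is
\begin{equation}
t_a^*\cO(\Theta)\otimes\cO(-s\Theta)\otimes
\bigotimes_{i=1}^b\cL_{p_i}\otimes\bigotimes_{j=1}^c\cL_{q_j}^{-1}.
\label{eq-4-2}
\end{equation}

(i) The inverse of (\ref{eq-4-2}) is ample, so (\ref{eq-4-2}) has cohomology only
in degree $g$. Hence, for every $a$, the restriction of ${\cal M}$ to
$X^{b+c}\times P\times\{a\}$ has no cohomology in degrees less than $g$. By base
change, (\ref{eq-4-1}) is locally represented by a complex of free modules in
degrees $\geq g-c$. Its dual lies in degrees $\leq c-g$.

(ii) Let $\varphi:X^{b+c}\to J$ be given by
$\varphi(p,q)=\sum p_i-\sum q_j-(b-c)\infty$. Its image is $A_{b,c}$. We identify
$J$ with $\Pic^0(P)$ by $a\mapsto t_a^*\cO(\Theta)\otimes\cO(-\Theta)$. By
(\ref{eq-2-2}) the bundle (\ref{eq-4-2}) then corresponds to $a-\varphi(p,q)$. So,
up to a line bundle from $X^{b+c}\times J$, ${\cal M}$ is the pull-back of the
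Poincar\'e bundle on $P\times J$ by the smooth morphism
$(p,q,a)\mapsto a-\varphi(p,q)$. The direct image to $J$ of the Poincar\'e bundle
is the skyscraper sheaf of length one at the origin, placed in degree $g$
\cite[\S13]{Mum}. By flat base change the direct image of ${\cal M}$ to
$X^{b+c}\times J$ is a line bundle on the graph of $\varphi$, placed in degree $g$.
Thus $\Phi(M(1,b,c))=R\varphi_*{\cal B}[c-g]$ for a line bundle ${\cal B}$ on
$X^{b+c}$. Grothendieck duality gives
$$
\Psi(M(1,b,c))=R\varphi_*({\cal B}^{-1}\otimes K_{X^{b+c}})[b].
$$
Since $X^{b+c}$ is integral and maps onto $A_{b,c}$, the direct image by
$\varphi$ of a line bundle is a torsion-free $\cO_{A_{b,c}}$-module.
\qed

\begin{prop}\label{prop-complex}
Let $|\lambda|\leq g$. Let $\cK$ be a bounded complex on $Y$ in degrees $\leq0$
whose term of degree $1-d$ is, for each $d\geq1$, a successive extension of line
bundles $x^\alpha$ with $\alpha$ $\lambda$-admissible and $|\alpha|=d$.

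\noindent
(i) $\cH^0\Psi(\cK)$ has a finite filtration with one graded piece for each
occurrence in $\cK$ of a bundle $x^{\alpha(b,c)}$, $(b+1,c+1)\in\lambda$. This
piece is a torsion-free $\cO_{A_{b,c}}$-module, possibly zero.

\noindent
(ii) If $|\lambda|\leq g-1$, then $\cH^{-1}\Psi(\cK)=0$.
\end{prop}
\pf
The terms with $d\leq n+g$ form a subcomplex $\cK'$. With $\cK''=\cK/\cK'$ we have
exact sequences
\begin{equation}
\cH^i\Psi(\cK'')\longrightarrow\cH^i\Psi(\cK)\longrightarrow\cH^i\Psi(\cK').
\label{eq-4-3}
\end{equation}
Both $\Psi(\cK')$ and $\Psi(\cK'')$ are successive extensions of the complexes
$\Psi(x^\alpha[\,|\alpha|-1])$. In the notation of Proposition \ref{prop-bott}
such a complex is zero or
\begin{equation}
\Psi(M)[1-h].
\label{eq-4-4}
\end{equation}

For $\alpha$ occurring in $\cK''$, (\ref{eq-4-4}) lies in degrees
$\leq c-g+h-1\leq|\lambda|-g-1$, by Lemma \ref{lem-fourier} (i) and Proposition
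\ref{prop-bott} (i). So $\Psi(\cK'')$ lies in degrees $\leq|\lambda|-g-1$.

For $\alpha$ occurring in $\cK'$, (\ref{eq-4-4}) lies in degrees $\geq h-1-b\geq0$,
by Lemma \ref{lem-fourier} (ii) and Proposition \ref{prop-bott} (ii). Its $\cH^0$
is zero unless $\alpha=\alpha(b,c)$, and in that case it is a torsion-free
$\cO_{A_{b,c}}$-module. Hence $\Psi(\cK')$ lies in degrees $\geq0$. As $\cH^0$ is
left exact on such complexes, $\cH^0\Psi(\cK')$ has a filtration whose graded
pieces are subsheaves of these modules.

By (\ref{eq-4-3}), $\cH^0\Psi(\cK)$ is a subsheaf of $\cH^0\Psi(\cK')$, and the
induced filtration proves (i). If $|\lambda|\leq g-1$, both ends of (\ref{eq-4-3})
vanish for $i=-1$, which proves (ii).
\qed

\section{$\theta$-function}
For $L\in P$ let $\Theta-L=\{a\in J\mid L+a\in\Theta\}$. For $|\lambda|\leq g$ we
define an ideal sheaf on $J$ by
$$
\cI_\lambda=\sum_{L\in W^\circ_\lambda}\cO_J\bigl(-(\Theta-L)\bigr).
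$$

\begin{theorem}\label{th-main}
Let $(X,\infty)$ be general and $|\lambda|\leq g$. Then $\cI_\lambda$ is the ideal
sheaf of the reduced subvariety $D_\lambda$.
\end{theorem}

For a coherent sheaf $M$ on $Y$ the complex $\Psi(M)$ lies in degrees $\leq0$. We
set $Q(M)=\cH^0\Psi(M)$. It takes injections to surjections. Since
$R\rho_*\cO_Y=\cO_P$, the section $\vartheta$ identifies $Q(\cO_Y)$ with $\cO_J$.

\begin{lemma}\label{lem-Q}
The kernel of the surjection $\cO_J=Q(\cO_Y)\to Q(I_{Z_\lambda})$ is $\cI_\lambda$.
\end{lemma}
\pf
Let $T$ be a closed subscheme of $J$. By the projection formula
$$
{\rm Hom}(Q(M),\cO_T)=H^0(Y\times T,\ {\rm pr}_1^*M\otimes{\cal T}),
$$
functorially in $M$. Therefore $\cO_J\to\cO_T$ factors through $Q(I_{Z_\lambda})$
if and only if $\vartheta$ vanishes on $Z_\lambda\times T$. Since $Z_\lambda$ is
reduced, this is equivalent to the vanishing of $\vartheta$ on $\{z\}\times T$ for
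all $z$ in a dense subset of $Z_\lambda$. By Proposition \ref{prop-flag} (i) it
means that $T\subset\Theta-L$ for all $L\in W^\circ_\lambda$.
\qed

\noindent
{\it Proof of Theorem \ref{th-main}.}
By Lemma \ref{lem-van}, $\cI_\lambda$ is contained in the ideal of $D_\lambda$.
We prove the opposite inclusion by induction on $|\lambda|$. If $\lambda$ is empty,
then $W^\circ_\lambda=P\setminus\Theta$ and $\cI_\lambda=\cO_J$. Otherwise let
$\mu$ be a partition obtained from $\lambda$ by removing a box $(k+1,l+1)$. By
Lemma \ref{lem-Q} we have $\cI_\lambda\subset\cI_\mu$. We study
$$
\cN=\cI_\mu/\cI_\lambda.
$$
Let $\eta_{b,c}$ be the generic point of $A_{b,c}$, and $\eta=\eta_{k,l}$.
\medskip

\noindent
Step 1. We show that $\cN\simeq Q(x_{l+1}\otimes\cO_{Z_\mu})$.

Proposition \ref{prop-flag} (ii) and Lemma \ref{lem-Q} give the exact sequence
$$
\cH^{-1}\Psi(I_{Z_\mu})\longrightarrow Q(x_{l+1}\otimes\cO_{Z_\mu})
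\longrightarrow\cO_J/\cI_\lambda\longrightarrow\cO_J/\cI_\mu\longrightarrow0.
$$
The ideal $I_{Z_\mu}$ is resolved by the complex with
$\bigwedge^d\cE_\mu^\vee$ in degree $1-d$, $d\geq1$. Since $|\mu|\leq g-1$, the
first term vanishes by (\ref{eq-2-3}) and Proposition \ref{prop-complex} (ii)
applied to $\mu$.
\medskip

\noindent
Step 2. We show that the associated points of $\cN$ are among the $\eta_{b,l}$,
$0\leq b\leq k$, and that the stalk $\cN_\eta$ is annihilated by the maximal ideal
of $\cO_{J,\eta}$.

The sheaf $x_{l+1}\otimes\cO_{Z_\mu}$ is resolved by the complex $\cK$ with
$x_{l+1}\otimes\bigwedge^{d-1}\cE_\mu^\vee$ in degree $1-d$. The numbers $r_j$ for
$\mu$ are those for $\lambda$, except that $r_{l+1}$ is replaced by $r_{l+1}-1$. So
every $x^\alpha$ occurring in $\cK$ is $\lambda$-admissible and has
$\alpha_{l+1}\geq1$. In particular $\alpha(b,c)$ can occur only for $c=l$, and then
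$b\leq k$. The non-zero component of $\alpha(k,l)$ is $n+k-l=r_{l+1}$, so
$\alpha(k,l)$ occurs exactly once. By Proposition \ref{prop-complex} (i), $\cN$ is
a successive extension of torsion-free modules on the varieties $A_{b,l}$,
$b\leq k$, and only one of these modules belongs to $A_{k,l}$. The others have zero
stalk at $\eta$ by Lemma \ref{lem-incl}. Both assertions follow.
\medskip

\noindent
Step 3. We show that $\cN$ has no associated point other than $\eta$.

The map $L\mapsto K-L$ sends $W^\circ_\lambda$ onto $W^\circ_{\lambda'}$. The
involution $-1$ of $J$ sends $\Theta-L$ to $\Theta-(K-L)$ and $A_{b,c}$ to
$A_{c,b}$. Hence it carries $\cN$ to $\cI_{\mu'}/\cI_{\lambda'}$. Step 2 for the
pair $\lambda',\mu'$ now shows that the associated points of $\cN$ are also among
the $\eta_{k,c}$, $0\leq c\leq l$. By Lemma \ref{lem-incl}, $\eta_{b,l}=\eta_{k,c}$
is possible only for $b=k$ and $c=l$.
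\medskip

\noindent
Step 4. Let $f$ be a local section of $\cO_J$ which vanishes on $D_\lambda$. It
vanishes on $D_\mu$, so $f\in\cI_\mu$ by the induction hypothesis. By Lemma
\ref{lem-incl} we have $\eta\notin D_\mu$, and therefore
$\cN_\eta=\cO_{J,\eta}/\cI_{\lambda,\eta}$. By Step 2, $\cI_{\lambda,\eta}$ contains
the maximal ideal. Since $f$ vanishes on $A_{k,l}$, the support of its class in
$\cN$ does not contain $\eta$. By Step 3 this class is zero, that is,
$f\in\cI_\lambda$.
\qed

\noindent
{\bf Example 1} Let $g=3$ and $\lambda=(2,1)$. Then $X$ is a plane quartic and
$W_\lambda=\{\infty+p,\ \infty+p'\}$, where $2\infty+p+p'$ is cut out by the
tangent line at $\infty$. The two corresponding translates of $\Theta$ intersect in
the reduced curve $A_{1,0}\cup A_{0,1}$, the union of the Abel-Jacobi image of $X$
and its negative.
\medskip

We turn to derivatives. Choose a canonical homology basis and let $dv$ be the
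vector of normalized holomorphic one forms, $\Omega$ the period matrix and
$\Delta\in P$ the Riemann divisor class. Then $J=\C^g/(\Z^g+\Omega\Z^g)$, and
$\theta(e+u)$, as a function of $u$, is an equation of $\Theta-(e+\Delta)$. The
type of $e\in\C^g$ is $\lambda(e+\Delta)$. We use the symbol $D_\lambda$ also for
its inverse image in $\C^g$. In the rest of this section $P(\partial)$ and
$P_i(\partial)$ denote differential operators on $\C^g$ with constant coefficients.

\begin{theorem}\label{th-der}
Let $|\lambda|\leq g$ and let $a_1,\dots,a_N\in\C^g$ be distinct modulo $\Z^g$. The
following conditions are equivalent.

\noindent
(i) $\sum_{i=1}^N\bigl(P_i(\partial)\theta\bigr)(e+a_i)=0$ for all $e\in\C^g$ of
type $\lambda$.

\noindent
(ii) For each $i$ we have $\bigl(P_i(\partial)f\bigr)(a_i)=0$ for every holomorphic
germ $f$ at $a_i$ which vanishes on $D_\lambda$.

\noindent
In particular (i) implies $P_i=0$ whenever $a_i\notin D_\lambda$.
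\end{theorem}
\pf
(ii) implies (i) by Lemma \ref{lem-van}. Assume (i). For $m\in\Z^g$ the point
$e+\Omega m$ has the same type as $e$, and $\theta(e+\Omega m+u)$ is a non-zero
constant times $\exp(-2\pi\sqrt{-1}\,{}^tmu)\,\theta(e+u)$. Hence
$$
\sum_{i=1}^NP_i(\partial)\bigl(w(u)\,\theta(e+u)\bigr)\big|_{u=a_i}=0
$$
for every Laurent polynomial $w$ in the functions $\exp(2\pi\sqrt{-1}\,u_j)$. The
jets of such a $w$ at $a_1,\dots,a_N$ can be prescribed independently to any finite
order. Therefore each functional $f\mapsto(P_i(\partial)f)(a_i)$ vanishes on the
ideal generated by the germs $\theta(e+u)$ with $e$ of type $\lambda$. By Theorem
\ref{th-main} this is the ideal of $D_\lambda$.
\qed

At the origin condition (ii) can be written in terms of Schur functions. Let $z$ be
a local coordinate at $\infty$ and write
$$
\int_\infty^pdv=\sum_{i=1}^\infty U_i\,\frac{z(p)^i}{i},\qquad U_i\in\C^g.
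$$
Let $\partial_i$ be the derivative in the direction $U_i$ and
$\tilde\partial=(\partial_1,\partial_2/2,\partial_3/3,\dots)$.

\begin{theorem}\label{th-origin}
Let $|\lambda|\leq g$. Then $(P(\partial)\theta)(e)=0$ for all $e$ of type $\lambda$
if and only if $P(\partial)$ is a linear combination of the operators
$s_\mu(\tilde\partial)$ with $\mu\not\geq\lambda$.
\end{theorem}

\begin{lemma}\label{lem-formal}
Let $(k+1)(l+1)\leq g$. A formal power series $f$ at the origin of $J$ belongs to
the completed ideal of $A_{k,l}$ if and only if
$(s_\mu(\tilde\partial)f)(0)=0$ for all $\mu$ with $(k+1,l+1)\notin\mu$.
\end{lemma}
\pf
Let $X^{(k)}$ be the symmetric product and
$\varphi:X^{(k)}\times X^{(l)}\to A_{k,l}$ the Abel-Jacobi map. We first determine
the set $\Gamma=\varphi^{-1}(0)$. By symmetry we may assume $k\geq l$ for this
purpose. Suppose that $D$ and $E+(k-l)\infty$ are linearly equivalent but not equal,
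so that $h^0(D)\geq2$. Put $L=D+(g-1-k)\infty$. If $l\geq1$, then $2k<g$ and
$\lambda(L)$ contains the box $(g-k+1,2)$. If $l=0$, then $L=(g-1)\infty$ and
$\lambda(L)$ contains $(g,1)$ and $(1,2)$. In both cases $|\lambda(L)|>g$, which is
impossible. So $\Gamma$ is a copy of $X^{(l)}$. It is smooth and connected and
contains the point $o=(k\infty,l\infty)$.

By the theorem on formal functions the completed local ring of $A_{k,l}$ at $0$
embeds in the ring of functions on the formal neighborhood of $\Gamma$. The leading
term of a non-zero function there is a non-zero section of a symmetric power of the
conormal bundle of $\Gamma$, and so the function has a non-zero Taylor series at
$o$. Thus $f$ lies in the completed ideal of $A_{k,l}$ if and only if
$f\circ\varphi$ vanishes as a power series in $z(p_i)$, $z(q_j)$.

Put $t=\sum_{i=1}^k[z(p_i)]-\sum_{j=1}^l[z(q_j)]$. By Taylor's formula and the
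Cauchy identity \cite{Mac} this power series is
$$
\Bigl(\exp\bigl(\textstyle\sum_it_i\partial_i\bigr)f\Bigr)(0)
=\displaystyle\sum_\mu s_\mu(t)\,\bigl(s_\mu(\tilde\partial)f\bigr)(0).
$$
By \cite{BR} the polynomial $s_\mu(t)$ is zero if $(k+1,l+1)\in\mu$, and the
remaining $s_\mu(t)$ are linearly independent. The lemma follows.
\qed

\noindent
{\it Proof of Theorem \ref{th-origin}.}
The completed ideal of $D_\lambda$ at $0$ is the intersection of those of the
$A_{k,l}$, $(k+1,l+1)\in\lambda$. By Lemma \ref{lem-formal} it is the annihilator
of the span $V$ of the operators $s_\mu(\tilde\partial)$, $\mu\not\geq\lambda$. The
space of formal power series is the full dual of the space of operators, so the
annihilator of this ideal is $V$ again. Now apply Theorem \ref{th-der} with $N=1$
and $a_1=0$.
\qed

\noindent
{\bf Remark} A sigma function of $X$ \cite{N} differs from $\theta$ by an affine
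change of variables and a nowhere vanishing factor. Hence its translates by the
points of type $\lambda$ also generate the ideal of $D_\lambda$.

\section{Difference varieties}
Let $W^r_d\subset\Pic^d(X)$ be the set of classes with $h^0\geq r+1$. For integers
$k,l\geq0$ let $W_k-W_l\subset\Pic^{k-l}(X)$ be the reduced variety of differences
of effective divisors of degrees $k$ and $l$. These loci do not involve $\infty$,
and the statements below hold for a general curve $X$ of genus $g$.

\begin{cor}\label{cor-bn}
Let $k,l\geq0$, $(k+1)(l+1)\leq g$ and $d=g-1+l-k$. Then
$$
W_k-W_l=\bigcap_{M\in W^l_d}(\Theta-M)
$$
as subschemes of $\Pic^{k-l}(X)$. In particular a translate $N+W^l_d$ is contained
in $\Theta$ if and only if $N\in W_k-W_l$.
\end{cor}
\pf
Let $\lambda$ be the rectangle with corner $(k+1,l+1)$. Then
$W_\lambda=W^l_d+(k-l)\infty$ and $D_\lambda=A_{k,l}$. Apply Theorem \ref{th-main}
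and Lemma \ref{lem-van}.
\qed

The range cannot be enlarged, since $W^l_d$ is empty for $(k+1)(l+1)>g$.
\medskip

\noindent
{\bf Example 2} If $(k+1)(l+1)=g$, the set $W^l_d$ is finite and its cardinality
is Castelnuovo's number \cite{ACGH}. For $g=4$ the surface $X-X$ is the complete
intersection of the two translates of $\Theta$ given by the two $g^1_3$. For $g=6$
the threefold $W_2-W_1$ is cut out by the five translates given by the $g^1_4$. For
$g=9$ the fourfold $W_2-W_2$ is cut out by the $42$ translates given by the
$g^2_8$.
\medskip

\noindent
{\bf Example 3} A non-hyperelliptic curve of genus four with a vanishing even theta
constant has only one $g^1_3$. For this curve and $k=l=1$ the right hand side in
Corollary \ref{cor-bn} is a divisor, while the left hand side is a surface. So the
assumption of generality cannot be dropped.
\medskip

The next corollary is, for $r=1$, the theorem of Welters \cite{We} on second order
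theta functions in the case of a general curve.

\begin{cor}\label{cor-2theta}
Let $(r+1)^2<g$. The set of common zeros in $J$ of the functions
$\theta(u+e)\theta(u-e)$, where $e$ runs over the points of multiplicity greater
than $r$ of $\theta$, is $W_r-W_r$. In particular the second order theta functions
vanishing on $W_r-W_r$ have no other common zero.
\end{cor}
\pf
By Riemann's singularity theorem the points $e+\Delta$ form $W^r_{g-1}$. This locus
has positive dimension, so it is irreducible for general $X$ by the theorems of
Fulton-Lazarsfeld and Gieseker \cite[Ch.~V]{ACGH}. If $u$ is a common zero, one of
the two factors therefore vanishes for all $e$. By Corollary \ref{cor-bn}, $u$ or
$-u$ lies in $W_r-W_r$, and this set is symmetric. The converse is Lemma
\ref{lem-van}.
\qed

Finally we determine by how much a translation can change the dimension of a linear
system. For $a\in J$ let $\|a\|$ be the least $r$ such that $a\in W_r-W_r$.

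\begin{cor}\label{cor-jump}
For every $a\in J$ we have
$$
\max_M\,\bigl(h^0(M)-h^0(M+a)\bigr)=\min\bigl(\|a\|,\lfloor\sqrt g\rfloor\bigr),
$$
where $M$ runs over the line bundles on $X$ of all degrees.
\end{cor}
\pf
Both sides are non-negative. Suppose that $h^0(M)-h^0(M+a)=j\geq1$. Subtracting a
point lowers $h^0$ by at most one, so $j\leq\|a\|$. Subtract general points from $M$
until $h^0(M+a)=0$, and then add general points until $h^1(M+a)=0$. The new $M$ has
degree $g-1$ and $h^0(M)\geq j$. Hence $j^2\leq g$.

Conversely let $1\leq j\leq\|a\|$ and $j^2\leq g$. Then $a\notin W_{j-1}-W_{j-1}$.
By Corollary \ref{cor-bn} there is an $M\in W^{j-1}_{g-1}$ with $h^0(M+a)=0$.
\qed

\end{document}
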